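\documentclass[preprint,aps,prd,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Chaos without a Critical Spin:\\ A Proof for a Spinning Particle in Schwarzschild Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a spinning test particle in Schwarzschild spacetime has chaotic orbits for every spin in the range $0<S\le 3\mu M$, where $\mu$ is the particle mass and $M$ the black hole mass. The pole-dipole equations with the Tulczyjew--Dixon condition are treated exactly, without expansion in the spin and without numerical integration. For each such $S$ there is an interval of total angular momenta $J$ in which, with at most finitely many exceptions, the flow has Smale horseshoes made of bound timelike orbits. They come arbitrarily close to the innermost stable circular orbit. They occur for spin antiparallel to the angular momentum and, for parallel spin, in the potential of type (B1) of Suzuki and Maeda. Both cases had originally been reported to be regular. The proof rests on an exact equation for the spin precession along an equatorial homoclinic orbit. We continue this equation analytically to infinite energy at fixed spin, where its reflection coefficient can be computed.
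\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Geodesic motion around a Schwarzschild black hole is integrable. A small body with spin couples to the curvature and does not follow a geodesic \cite{papa,dixon}, and it is natural to ask whether its motion is chaotic. The question matters for compact objects spiralling into massive black holes, because models of their gravitational waves are built on regular orbits.

Suzuki and Maeda \cite{SM} studied this question with Poincar\'e maps and Lyapunov exponents. They found chaos above a critical spin, $S_{cr}\simeq0.64\mu M$ for $J=4\mu M$. At this value the saddle point of their effective potential leaves the equatorial plane, and the potential changes from what they called type (B1) to type (B2). They concluded that there is no chaos in type (B1), nor for spin opposite to the total angular momentum.

Later work has concentrated on small spin. Hartl \cite{hartl} found no chaos at realistic spins in Kerr spacetime. Verhaaren and Hirschmann \cite{VH} reported chaos far below $S_{cr}$, though this was disputed \cite{LG}. Zelenka {\it et al.} \cite{zelenka} resolved thin chaotic layers at $S=10^{-4}\mu M$, and Yuan {\it et al.} \cite{yuan} reached $10^{-5}\mu M$. All of these results are numerical. Analytically, the motion is separable at linear order in the spin \cite{witzany}, while at quadratic order the known constants of motion survive only if the body has the quadrupole moment of a black hole \cite{RID}. The work closest to ours is that of Kao and Cho \cite{KC}. They treated the spin as a perturbation of a geodesic homoclinic orbit, evaluated a Melnikov integral numerically, and left the case of finite spin open. An expansion in $S$ can in any case establish chaos only below some unspecified value of the spin.

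Here we prove that chaos occurs for {\em every} spin with $0<S\le3\mu M$. This range contains all astrophysical values, all values simulated in \cite{SM}, and the whole range $S<2\sqrt2\mu M$ in which their effective potential is non-singular.

The argument is as follows. For any spin the equatorial orbits form an integrable subsystem, and in our range it contains a one-parameter family of homoclinic loops. By a criterion of Lerman \cite{lerman}, a loop is accompanied by horseshoes if small oscillations normal to it are scattered with a nonzero reflection coefficient (see also \cite{MHO,yagasaki}). The scattering form of this criterion and its relation to monodromy go back to Grotta Ragazzo \cite{ragazzo} and to Morales-Ruiz and Peris \cite{MP}. We show that reflection is absent exactly when a certain monodromy trace vanishes, and that this trace is analytic along the family. It is then enough to find one member of the family with nonzero reflection, and that member need not be a physical orbit. We find it at very high energy. The small parameter is thus the inverse energy, and the spin stays fixed.

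In section 2 we reduce the equations of motion, describe the equatorial loops, and derive the equation for deviations from the plane. Section 3 states and proves the theorem, and section 4 discusses its scope. Some elementary inequalities are proved in Appendix A. We use geometric units and the signature $(-,+,+,+)$, and we set $M=\mu=1$ except when stating results.

\section{Exact Equations near the Equatorial Plane}
\label{sec2}

\subsection{The Reduced Pole-dipole System}

Let $u^a$ be the unit momentum, $S^{ab}$ the spin tensor and $v^a$ the tangent to the world line. The equations of motion and the Tulczyjew--Dixon condition are \cite{papa,dixon}
\begin{equation}
\frac{Du}{d\lambda}=-Fv,\qquad \frac{DS}{d\lambda}=u\wedge v,\qquad u_aS^{ab}=0,
\label{mpd}
\end{equation}
where $F_{ab}=\frac12R_{abcd}S^{cd}$, $(Fv)^a=F^a{}_bv^b$ and $(u\wedge v)^{ab}=u^av^b-v^au^b$. The magnitude $S^2=\frac12S_{ab}S^{ab}$ is constant. We fix the parameter $\lambda$ by $-u\cdot v=\Delta\equiv1+\frac12F_{ab}S^{ab}$ and write a dot for $d/d\lambda$. Differentiating the last equation of (\ref{mpd}) gives
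\begin{equation}
v^a=\Delta u^a+S^a{}_b(Fv)^b,
\label{vu}
\end{equation}
which determines $v$ when $\Delta\neq0$.

Put $w=1/r$ and $f=1-2w$, and let $e_0,\dots,e_3$ be the static orthonormal frame along $t,r,\theta,\phi$. The Schwarzschild curvature gives
\begin{equation}
F=w^3\left(-S+3S^{01}e_0\wedge e_1+3S^{23}e_2\wedge e_3\right).
\label{F}
\end{equation}
As in \cite{SM}, we align the $z$ axis with the total angular momentum, of magnitude $J>0$. The conservation laws then read
\begin{equation}
\begin{gathered}
S^{23}=J\cos\theta,\qquad \sqrt f\,S^{12}=-ru^2,\qquad \sqrt f\,S^{31}=ru^3-J\sin\theta,\\
E=\sqrt f\,u^0-w^2S^{01}.
\end{gathered}
\label{cons}
\end{equation}
The components $S^{0i}$ follow from $u_aS^{ab}=0$. Dropping $t$ and $\phi$, we are left with $(r,\theta,u^1,u^2,u^3)$, subject to the one condition that $S$ has its given value. This is the four-dimensional {\em reduced phase space}. The flow on it is analytic and conserves the energy $E$. We write
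\begin{equation}
P=\sqrt f\,u^0,\quad U=\sqrt f\,u^1,\quad Y=ru^2,\quad \beta=u^3,\quad
\gamma=\sqrt{1+\beta^2},\quad \eta=\cos\theta .
\end{equation}

\subsection{Equatorial Orbits and Homoclinic Loops}

The set $\eta=Y=0$ is fixed by reflection in the equatorial plane and is therefore invariant. The motion on it is well known \cite{tod,saijo}, and we recall it in the form we need. Introduce the unit vectors
\[
e_T=(u^0e_0+u^1e_1)/\gamma,\qquad e_A=(u^1e_0+u^0e_1)/\gamma,\qquad e_B=\beta e_T+\gamma e_3 .
\]
Then $u=\gamma e_T+\beta e_3$ and the spin tensor is $s\,e_A\wedge e_B$. Here $s=S$ for spin parallel to the total angular momentum and $s=-S$ for antiparallel spin. With $k=s^2w^3$, Eqs.~(\ref{vu}) and (\ref{F}) give
\begin{equation}
\begin{gathered}
\Delta=(1-k)\gamma^2-(1+2k)\beta^2,\qquad Fv=-3sw^3\beta\gamma\,e_A,\\
v=\Delta u+3k\beta\gamma\,e_B=(1-k)\gamma\,e_T+(1+2k)\beta\,e_3 .
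\end{gathered}
\label{veq}
\end{equation}
Thus $v$ is timelike and future directed, and $\Delta>0$, provided that
\begin{equation}
(1+2k)|\beta|<(1-k)\gamma .
\label{timelike}
\end{equation}
The conservation laws become $J=r\beta+sP$ and $E=P+sw^2\beta$. With $x=J-sE$, their solution is
\begin{equation}
\beta=\frac{xw}{1-k},\qquad P=E-\frac{sxw^3}{1-k},\qquad U^2=P^2-f\gamma^2 .
\label{sol}
\end{equation}
Since $\dot r=(1-k)U$, we obtain
\begin{equation}
\dot P=3sw^3\beta U,\qquad \dot U=3sw^3\beta P-w^2(1-k)\gamma^2+wf(1+2k)\beta^2,
\label{Udot}
\end{equation}
and $\dot r^2=R(w)$, where
\begin{eqnarray}
R&=&(E-sJw^3)^2-f\left[(1-k)^2+x^2w^2\right]\nonumber\\
&=&E^2-1+2w-x^2w^2+2c_3w^3-4s^2w^4+s^2(J^2-s^2)w^6+2s^4w^7
\label{R}
\end{eqnarray}
and $c_3=x^2+s^2-sJE$.

For a circular orbit with $\beta>0$, put $q=sr^{-3/2}$, so that $k=q^2$, and define $n$ by $\nu\equiv\beta/\gamma=n/\sqrt{r-2}$. Then $U=\dot U=0$ says that $n$ is the positive root of
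\begin{equation}
g(n)\equiv(1+2k)n^2+3qn-(1-k)=0 .
\label{circ}
\end{equation}
We abbreviate $\rho=n^2$, $b=qn$, $p=q(r-2)/n$ and $\ell=r\beta$. Then
\begin{equation}
\begin{gathered}
\rho=1-k-3b-2b^2,\qquad \ell^2=\frac{r^2\rho}{r-2-\rho},\qquad E^2=\frac{(r-2+b)^2}{r(r-2-\rho)},\\
x=\ell(1-k),\qquad J=\ell(1+p),\qquad sE=\ell(p+k).
\end{gathered}
\label{circ2}
\end{equation}
At the circular orbit $R=R_w=0$. Differentiating $\dot U$ at fixed $E$ and $J$ gives $R_{ww}=2r\gamma^2\Xi$ there, with
\begin{equation}
\Xi=\nu^2D^2+\rho(1-8k-2k^2)-2(1+2k)(1-k),\qquad D^2=4+13k-8k^2 .
\label{Xi}
\end{equation}
The orbit is radially unstable when $\Xi>0$.

We label the circular orbits by their radius $r_u=1/w_u$. They exist for $r_u>r_L$, where $r_L$ is the largest root of $r=2+\rho$. At $r_L$ the energy becomes infinite, and to describe this limit we set
\[
\delta=x^{-2},\qquad \epsilon=E/x,\qquad j=J/x=1+s\epsilon,\qquad \hat R=R/x^2,\qquad \hat P=P/x .
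\]

\begin{lemma}\label{L1}
Let $-3\le s\le1$ and $s\ne0$.

(a) There is exactly one marginally stable radius $r_I>r_L$, and the circular orbits with $r_L<r_u<r_I$ are radially unstable. As $r_u$ decreases from $r_I$ to $r_L$, $J$ and $E$ increase monotonically to infinity from values $J_I>0$ and $E_I<1$.

(b) For $r_L<r_u<r_I$, $R$ has a simple zero $w_a\in(-w_u,w_u)$ and is positive on $(w_a,w_u)$. On $[w_a,w_u]$ we have $|k|<1/6$ and $P>0$. Moreover $w_a>0$ if and only if $E<1$. At $r_u=r_I$, $w_a$ and $w_u$ merge into a zero of order exactly three.

(c) The functions $\delta$, $\epsilon$, $j$ of $r_u$ are analytic at $r_L$. There $\delta=0$, $\epsilon>0$ and $|s\epsilon|<1$. The polynomial $\hat R$ still has a zero $w_u$ of order exactly two and a simple zero $w_a<0$, with $\hat R>0$ between them, and $\hat P>0$ on $[w_a,w_u]$.
\end{lemma}

The proof is in Appendix A. Let $J_b$ be the value of $J$ at which $E=1$. For $J_I<J<J_b$, the orbit that leaves $w_u$, turns at $w_a$ and returns to $w_u$ is a bound homoclinic loop. We call it ${\cal H}_J$ and denote its energy by $E_u$.

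Near the closure of ${\cal H}_J$, the variables $(r,U,\eta,Y)$ are coordinates on the reduced phase space. Indeed, the spin condition can be solved for $\beta$ because $\partial(r\beta+sP)/\partial\beta=r+sf\beta/P>0$. For $s<0$ this inequality follows from $f\beta/P<1$ and $r>3$ (Appendix A).

\subsection{Precession of the Spin along an Equatorial Orbit}

By the reflection symmetry, the linearized equations for $(\eta,Y)$ decouple from the rest. Put $y=u^2=wY$, and write the perturbation of the spin tensor as $e_2\wedge(\sigma_Ae_A+\sigma_Be_B)$. The first two equations of (\ref{cons}) give
\begin{equation}
\gamma\sigma_B=J\eta,\qquad \gamma\sigma_A=(\gamma^2Y-J\beta U\eta)/P .
\end{equation}
Using (\ref{F}) and (\ref{veq}), the $e_2$ components of (\ref{vu}) and of the force equation are
\[
v^2=\Delta y-3sw^3\beta\gamma\sigma_A,\qquad
\dot y-U\dot\eta-w(1+2k)\beta^2\eta=-3w^3(1+k)\beta\gamma\sigma_B .
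\]
Since $\dot\eta=-wv^2$, we arrive at
\begin{equation}
\begin{split}
\dot\eta&=-\frac{3sw^4\beta^2JU}{P}\,\eta-\frac{w^2G}{P}\,Y,\\
\dot Y&=\left[(1+2k)\beta^2-3w^2(1+k)\beta J-\frac{3sw^3\beta^2JU^2}{P}\right]\eta
+\frac{3sw^3\beta(1+w\beta J)U}{P}\,Y,
\end{split}
\label{nve}
\end{equation}
where
\begin{equation}
G=\Delta P-3sw^2\beta\gamma^2=(1-k)P-3sw^2\beta(1+w\beta J).
\label{G}
\end{equation}
The system is much simpler in the variables $\zeta=r\eta/P$ and $\Pi=U\eta-y$. With (\ref{Udot}) and $J=r\beta+sP$ it becomes
\begin{equation}
\dot\zeta=\frac{G}{P^2}\,\Pi,\qquad \dot\Pi=-KP\zeta,\qquad
K=w^3\left[1-k-3s(2+k)w\beta P\right].
\label{nve2}
\end{equation}
These equations are exact in $s$.

For a circular orbit, whose linear stability was studied in \cite{SM2}, the coefficients reduce to
\begin{equation}
K=w^3\left[1-k-3b\gamma^2(2+k)\right],\qquad
G=P\left[1-k-\frac{3b\gamma^2(1+b)}{r-2}\right].
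\label{KG}
\end{equation}
If $KG>0$, the normal motion is an oscillation, and a radially unstable circular orbit is a saddle-center of the reduced system.

We also need the energy near this point. For $U=Y=0$, Eqs.~(\ref{cons}) describe an equatorial state with $J$ replaced by $J\sin\theta$ and $s^2$ by $s^2-J^2\eta^2/\gamma^2$. At fixed $r$ we have $dE=\Omega\,dJ+(w^2\beta-\Omega P)\,ds$, where $s\Omega=(k+b)/(1+b)=(1+2k)b/(1-k)$. Hence, to order $\eta^2$,
\begin{equation}
E-E_u=\frac{J\eta^2}{2}\left[\frac{J(\Omega P-w^2\beta)}{s\gamma^2}-\Omega\right]
=\frac{Jr^2K}{2s\gamma^2(1-k)}\,\eta^2,
\label{hess}
\end{equation}
where (\ref{circ}) and (\ref{circ2}) were used in the last step. The energy at $U=Y=0$ is the effective potential of \cite{SM}. For $s>0$, therefore, $K>0$ means that the unstable circular orbit is a nondegenerate saddle point of that potential, which is the situation of type (B1).

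\begin{lemma}\label{L2}
Let $J_I<J<J_b$. Suppose that $-3\le s<0$, or that $0<s\le1$ and $K(w_u)>0$. Then (\ref{timelike}) holds on the closure of ${\cal H}_J$, and $K$ and $G$ are both positive at $w_u$. For $0<s\le4/5$, the circular orbit $r_u=4$ has $J_I<J<J_b$ and $K>0$.
\end{lemma}

This too is proved in Appendix A.

\section{Analytic Results}
\label{sec3}

\subsection{Chaos near the Homoclinic Loops}

\begin{theorem}
(a) Let $0<S\le3\mu M$, and take the spin antiparallel to the total angular momentum. For all but finitely many $J\in(J_I,J_b)$ the following holds. Given any neighborhood of the closure of ${\cal H}_J$, every energy surface with $E_u-E$ positive and sufficiently small contains, inside that neighborhood, a hyperbolic periodic orbit together with a transverse homoclinic orbit.

(b) Let $0<S\le\mu M$, and take the spin parallel. The same holds, with $E-E_u$ positive and small, for all but finitely many of those $J\in(J_I,J_b)$ for which $K(w_u)>0$, that is, for which the potential is of type (B1). These $J$ form an open set, which is nonempty for every $S\le0.8\mu M$.
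\end{theorem}

By the Smale--Birkhoff theorem \cite{moser}, each of these energy surfaces contains a horseshoe. This is a compact invariant hyperbolic set on which a return map is conjugate to the shift on two symbols. The topological entropy is positive, and every orbit in the horseshoe has a positive Lyapunov exponent. These orbits stay near ${\cal H}_J$ for all time. They are therefore bound and, by Lemma \ref{L2}, timelike, and the same conclusions hold in proper time.

The proof has three steps. Throughout we use the parameter $\xi$ defined by $d\xi=xw^2d\lambda$, with $x$ fixed at its value on the loop, and write a prime for $d/d\xi$. The loop obeys
\begin{equation}
w'=-(1-k)U/x,\qquad w'^2=\hat R(w),\qquad w(0)=w_a .
\label{loop}
\end{equation}
The function $w(\xi)$ is even and tends to $w_u$ like $e^{-\lambda_u|\xi|}$, where $\lambda_u^2=\hat R_{ww}(w_u)/2$.

Every coefficient in (\ref{nve}) contains a factor $w^2$, so in terms of $\xi$ that system is regular at $w=0$. Hence (\ref{nve}) and (\ref{loop}) make sense for all $r_u\in(r_L,r_I)$, even when $w_a\le0$. In that case we regard them only as auxiliary differential equations.

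Suppose that $KG>0$ at $w_u$. As $\xi\to\pm\infty$, the system for $X=(\eta,Y)$ tends exponentially to an oscillator $X'=A_0X$ of some frequency $\omega>0$. The oscillator conserves a positive diagonal quadratic form $Q_0$. On the space of solutions we can thus define two positive quadratic forms,
\begin{equation}
Q^\pm(X)=\lim_{\xi\to\pm\infty}Q_0(X(\xi)).
\end{equation}
Time reversal, $(NX)(\xi)=(\eta(-\xi),-Y(-\xi))$, maps solutions to solutions. It has trace $0$ and determinant $-1$, and $Q^-=Q^+\circ N$. In particular $Q^+$ and $Q^-$ have the same determinant. We call the loop {\em reflecting} if $Q^+\ne Q^-$.

The first step is Lerman's criterion \cite{lerman}. We include a short proof for the present setting.

\begin{lemma}\label{L3}
Under the hypotheses of Lemma \ref{L2}, the conclusion of the Theorem holds for every $J$ for which ${\cal H}_J$ is reflecting.
\end{lemma}

\begin{proof}
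The circular orbit is an equilibrium with eigenvalues $\pm\lambda_u$ and $\pm i\omega$, and so it is a critical point of $E$. The quadratic part of $E$ on the $(\eta,Y)$ plane is invariant under the linear flow, so it equals $c_0Q_0$ for a constant $c_0$. By (\ref{hess}), $c_0$ is nonzero and has the sign of $s$. The center manifold is therefore filled with periodic orbits, one for each energy $E=E_u+c_0d^2$ with small $d>0$. Each is hyperbolic within its energy surface.

The center-stable and center-unstable manifolds $W^+$ and $W^-$ are three-dimensional and contain ${\cal H}_J$. They carry $C^2$ projections $\pi^\pm$ onto the center manifold along the strong stable and unstable fibers. These projections commute with the flow \cite{fenichel} and preserve $E$. All solutions of (\ref{nve}) are bounded, so they are tangent to both $W^+$ and $W^-$, and $D\pi^\pm X(0)=\lim_{\xi\to\pm\infty}e^{-\xi A_0}X(\xi)$.

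Since $w_a$ is a simple zero of $R$, the section $U=0$ is transverse to the loop at $w_a$ and has coordinates $(E,\eta,Y)$. In this section $W^\pm$ are thus the $C^2$ graphs
\[
E=E_u+c_0Q^\pm(\eta,Y)+o(\eta^2+Y^2).
\]
Put $E=E_u+c_0d^2$ and rescale $(\eta,Y)$ by $d$. As $d\to0$, the curves cut out by the stable and unstable manifolds of the periodic orbit converge in $C^1$ to the ellipses $Q^\pm=1$. Two distinct concentric ellipses of equal area cross transversally at four points. These crossings persist for small $d$, and the orbits through them converge to the closure of ${\cal H}_J$.
\end{proof}

\subsection{Analytic Continuation along the Family}

The second step expresses reflection through a quantity that is defined for the whole family, whatever the sign of $KG$.

Take $w$ as the independent variable and $(\eta,Y/w')$ as the unknowns. Then (\ref{nve}) becomes a linear system whose coefficients are rational in $w$ and analytic in $r_u$. Its finite poles lie among the zeros of $R$, $P$ and $1-k$. By Lemma \ref{L1}, the only poles on the segment $[w_a,w_u]$ are its end points. Let $T(r_u)$ be the trace of the monodromy around a contour in the complex $w$ plane that encloses this segment and no other pole.

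\begin{lemma}\label{L4}
The function $T$ is analytic for $r_L<r_u\le r_I$. If $r_u<r_I$ and $KG>0$ at $w_u$, the loop is reflecting if and only if $T(r_u)\ne0$.
\end{lemma}

\begin{proof}
The contour can be held fixed under a small change of $r_u$. This is also true at $r_I$, where it is a small circle around the triple zero. Analyticity then follows from the analytic dependence of solutions on parameters.

On the branch $\xi>0$, $w'$ is holomorphic at $w_u$ and has a simple zero there. So $w_u$ is a regular singular point of the system for $X$, with exponents $\mp i\omega/\lambda_u$. There are two complex conjugate solutions $X_\pm$, each of the form $(w_u-w)^{\mp i\omega/\lambda_u}$ times a holomorphic vector. A circuit around $w_u$ multiplies them by $e^{\pm2\pi\omega/\lambda_u}$. A circuit around $w_a$ sends $\xi$ to $-\xi$ and acts on solutions as $N$.

Write $NX_+=N_1X_++N_2X_-$. Since $N$ is real, with trace $0$ and determinant $-1$, we have $\bar N_1=-N_1$ and $|N_2|^2=1+|N_1|^2$. Hence
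\begin{equation}
T=2N_1\sinh(2\pi\omega/\lambda_u).
\end{equation}
For a real solution $aX_++\bar aX_-$ we have, up to a common factor, $Q^+=|a|^2$ and $Q^-=|N_1a+\bar N_2\bar a|^2$. These agree for all $a$ exactly when $N_1=0$.
\end{proof}

\subsection{Reflection at High Energy}

The third step shows that $T$ does not vanish identically.

\begin{lemma}\label{L5}
For each fixed $s\in[-3,1]$ with $s\ne0$, there are values of $r_u$ arbitrarily close to $r_L$ for which $KG>0$ at $w_u$ and the loop is reflecting.
\end{lemma}

\begin{proof}
Let $r_u\to r_L$, so that $x\to\infty$. By Lemma \ref{L1}(c), $w(\xi)$ converges smoothly to a limiting loop, and it approaches $w_u$ at a uniform exponential rate. It crosses $w=0$ at two points $\xi=\pm\xi_0$, where
\begin{equation}
w'^2=\epsilon^2-\delta,\qquad w''=\delta .
\label{cross}
\end{equation}
All estimates below are uniform for $r_u$ near $r_L$.

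With $\hat\Pi=\Pi/x$, Eq.~(\ref{nve2}) is exactly
\begin{equation}
\zeta'=\left(-xw^3\alpha+x^{-1}\alpha_1\right)\hat\Pi,\qquad
\hat\Pi'=\left(xw^3c-x^{-1}c_1\right)\zeta,
\label{scaled}
\end{equation}
where
\[
\begin{gathered}
\alpha=\frac{3sj}{(1-k)^2\hat P^2},\qquad c=\frac{3s(2+k)\hat P^2}{1-k},\\
\alpha_1=\frac{1-k}{\hat Pw^2}-\frac{3sw}{(1-k)\hat P^2},\qquad c_1=(1-k)\hat Pw .
\end{gathered}
\]
Since $\alpha c>0$, we have $KG>0$ at $w_u$ for large $x$. The oscillation is fast everywhere except near $\pm\xi_0$, and the reflection is produced there.

{\it Removing the pole.} The pole of $\alpha_1$ comes only from the factor $r$ in the definition of $\zeta$. Choose a smooth odd function $h(\xi)$ of compact support that equals $-(1-k)/(\hat Pw')$ near $\pm\xi_0$, and put $\chi=\zeta-h\hat\Pi/(xw)$. Near $\pm\xi_0$ this gives $\chi=Y/(PU)$, so $(\chi,\hat\Pi)$ is everywhere a regular transform of $(\eta,Y)$. With $m=h\,[w^2c-\delta(1-k)\hat P]$, we find
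\begin{equation}
\chi'=-m\chi+\left(-xw^3\alpha+x^{-1}\alpha_2\right)\hat\Pi,\qquad
\hat\Pi'=\left(xw^3c-x^{-1}c_1\right)\chi+m\hat\Pi,
\label{gauged}
\end{equation}
\[
\alpha_2=\frac1{w^2}\left(\frac{1-k}{\hat P}+hw'\right)-\frac{h'+hm}{w}-\frac{3sw}{(1-k)\hat P^2}.
\]
The first term vanishes near $\pm\xi_0$. At $\pm\xi_0$, Eq.~(\ref{cross}) gives $h'=\delta/(\epsilon w'^2)=-hm$. Thus $\alpha_2$ is smooth and uniformly bounded.

{\it Normal form.} Put
\[
\Psi=Z^{1/2}\chi+iZ^{-1/2}\hat\Pi,\qquad
Z=z_0\sqrt{c/\alpha}=z_0\hat P^2\sqrt{(2+k)(1-k)/j}\,.
\]
The constant $z_0=1+O(\delta)$ is chosen so that the limiting oscillator at $w_u$ conserves $|\Psi|^2$ exactly. Then $Q^\pm$ are the limits of $|\Psi|^2$, up to a common factor, and
\begin{equation}
\Psi'=i\left(xw^3\Theta+x^{-1}\Theta_1\right)\Psi+\left(\kappa+x^{-1}\kappa_1\right)\bar\Psi,
\label{Psi}
\end{equation}
\[
\Theta=\frac{3s\sqrt{j(2+k)}}{(1-k)^{3/2}},\qquad \kappa=\frac{Z'}{2Z}-hw^2c .
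\]
Here $\Theta_1$ is real and bounded. The functions $\kappa$ and $\kappa_1$ are bounded and decay exponentially as $|\xi|\to\infty$, and $\kappa$ is real and odd.

Near $w=0$ we have $\hat P=\epsilon-sw^3+O(w^6)$, and so
\[
\frac{Z'}{2Z}=-\left[\frac{3s}{\epsilon}+\frac{3s^2}{8}+O(w)\right]w^2w',\qquad
-hw^2c=\left[\frac{6s}{\epsilon}+O(w)+O(\delta)\right]w^2w' .
\]
Therefore
\begin{equation}
\kappa=\left[C+O(w)+O(\delta)\right]w^2w',\qquad C=\frac{3s}{8\epsilon}\,(8-s\epsilon).
\label{C}
\end{equation}
Because $|s\epsilon|<1$, the constant $C$ is nonzero for every $s\ne0$ in our range.

{\it Stationary phase.} Let
\[
\varphi_0=\int_0^\xi w^3\Theta\,d\xi,\qquad
\varphi=x\varphi_0+x^{-1}\int_0^\xi\Theta_1\,d\xi,\qquad \psi=e^{-i\varphi}\Psi .
\]
Then $\psi'=I'\bar\psi$, where
\[
I(\xi)=\int_{-\infty}^\xi\left(\kappa+x^{-1}\kappa_1\right)e^{-2i\varphi}d\xi
=\int_{-\infty}^\xi\kappa\,e^{-2ix\varphi_0}d\xi+O(x^{-1}).
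\]
Away from $\pm\xi_0$ the phase is not stationary, and one integration by parts bounds the contribution by $O(x^{-1})$.

Near $\xi_0$ choose a smooth coordinate $\tilde w=w+O(w^2)$ in which $2x[\varphi_0-\varphi_0(\xi_0)]=\Lambda\tilde w^4$. By (\ref{cross}),
\[
\Lambda=\frac{3sx}{\epsilon}\sqrt{\frac j2}\,\left[1+O(\delta)\right].
\]
By (\ref{C}), $\kappa\,d\xi$ equals $[C+O(\delta)]\tilde w^2d\tilde w$ plus a smooth multiple of $\tilde w^3d\tilde w$. The second part contributes $O(x^{-1})$, again by an integration by parts. The first part contributes $O(x^{-3/4})$ over any interval, by rescaling $\tilde w$. The point $-\xi_0$ is treated in the same way, and hence $\sup|I|=O(x^{-3/4})$.

For the complete integral we use
\[
\int_{-\infty}^\infty\tilde w^2e^{i\Lambda\tilde w^4}d\tilde w
=\tfrac12\Gamma(\tfrac34)\,|\Lambda|^{-3/4}e^{\pm3\pi i/8},
\]
where $\pm$ is the sign of $s$. The tails of this integral outside a fixed interval are $O(x^{-1})$. Since $\kappa$ and $\varphi_0$ are odd, the two crossings combine to give
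\begin{equation}
I(\infty)=-iC\,\Gamma(\tfrac34)\,|\Lambda|^{-3/4}
\sin\left[2x\varphi_0(\xi_0)\pm\frac{3\pi}{8}\right]+O(x^{-1}).
\label{refl}
\end{equation}

{\it The scattering map.} The integral of $|I'|$ is bounded. By Gronwall's inequality, $\psi$ is bounded by a constant times $|\psi_-|$, where $\psi_\pm=\psi(\pm\infty)$. Integration by parts gives
\[
\psi(\xi)=\psi_-+I(\xi)\bar\psi(\xi)-\int_{-\infty}^\xi I\,\bar I'\,\psi\,d\xi .
\]
This shows first that $\psi=\psi_-+O(x^{-3/4})|\psi_-|$. Inserting that estimate on the right-hand side, we find
\[
\psi_+=A\psi_-+B\bar\psi_-,\qquad A=1+O(x^{-3/4}),\qquad B=I(\infty)+O(x^{-3/2}).
\]
If $Q^+=Q^-$, then $|\psi_+|=|\psi_-|$ for all solutions, which forces $AB=0$. So for large $x$ the loop is reflecting whenever $B\neq0$.

Finally, $\varphi_0(\xi_0)$ has a nonzero limit, because $w<0$ on $(0,\xi_0)$ and $\Theta$ has a fixed sign. The argument of the sine in (\ref{refl}) therefore diverges continuously as $r_u\to r_L$, and the sine equals $1$ along a sequence of radii. Along this sequence $x^{3/4}|B|$ has a nonzero limit.
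\end{proof}

\begin{proof}[Proof of the Theorem]
Fix $s$. By Lemmas \ref{L4} and \ref{L5}, $T$ is analytic on $(r_L,r_I]$ and is not identically zero. The range $J_I\le J\le J_b$ corresponds to a compact subinterval, so it contains only finitely many zeros of $T$. For every other $J$ allowed in the Theorem, Lemmas \ref{L2} and \ref{L4} show that ${\cal H}_J$ is reflecting, and Lemma \ref{L3} applies. The last assertion of (b) is the last sentence of Lemma \ref{L2}.
\end{proof}

\section{Summary and Discussion}
\label{sec4}

We have shown that the exact pole-dipole equations in Schwarzschild spacetime have horseshoes of bound timelike orbits for every spin $0<S\le3\mu M$. There is thus no critical spin for the existence of chaos, and no window of integrable spins anywhere in this range. Chaos requires neither a potential of type (B2) nor a spin parallel to the angular momentum.

Two further conclusions follow. First, the loops shrink to the innermost stable circular orbit as $J\to J_I$, and only finitely many of them are exceptional. For every spin in our range there are therefore chaotic orbits with arbitrarily small eccentricity and inclination. Second, a real-analytic integral is constant on any connected energy surface that contains a transverse homoclinic orbit \cite{moser}. Since this applies to an interval of energies, no real-analytic integral independent of $E$ exists on a connected neighborhood of the closure of a non-exceptional loop.

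The value $S_{cr}$ of \cite{SM} keeps its meaning as the point where the potential changes type. By (\ref{KG}) and (\ref{hess}), this happens when $3b\gamma^2(2+k)=1-k$. For $s=0.64$ the condition is met at $r_u\simeq3.48$, where (\ref{circ2}) gives $J\simeq4.0$, in agreement with their value.

The Theorem has limits. It does not locate the exceptional values of $J$, if there are any. It gives no lower bound on the size of the chaotic region, which may be far too thin to appear in a Poincar\'e map. In case (b) the horseshoes lie slightly above the energy of the saddle point. Their own orbits remain bound forever, but neighboring orbits may plunge, and we have not decided whether chaos also occurs below that energy. The upper bound $3\mu M$ comes from the estimates of Appendix A and is not claimed to be optimal. Finally, the result concerns the pole-dipole model. A real body also has a spin-induced quadrupole moment, which affects integrability at order $S^2$ \cite{RID}.

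The method needs only an invariant equatorial family of homoclinic loops. It may therefore extend to bodies with higher multipole moments and, with one more degree of freedom, to Kerr spacetime.

\appendix
\section{The Family of Homoclinic Loops}

We prove Lemmas \ref{L1} and \ref{L2}. Unless stated otherwise, $r$, $k$, $q$, $n$, $\rho$, $b$, $p$, $\nu$, $\gamma$ and $\ell$ refer to the circular orbit, while $w$ is the argument of $R$.

{\it Bounds on the circular orbits.} Follow the family inward from $r=\infty$ for as long as $r\ge2+\rho$. Then $k(2+\rho)^3\le s^2$.

Let $0<s\le1$. By (\ref{circ}), $n$ decreases with $q$, and $\rho>0.35$ for $k\le0.08$. Since $0.08\times2.35^3>1$, the value $k=0.08$ is never reached. Next, $g(1-2q)=-q(1-q)(1+8q^2)<0$, so $n>1-2q$. Hence
\begin{equation}
k<0.08,\qquad \rho>0.35,\qquad 0<p<\frac{r-2}{r^{3/2}-2}\le\frac13 .
\label{Apar}
\end{equation}
The last inequality is equivalent to $(\sqrt r-2)^2(\sqrt r+1)\ge0$.

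Let $-3\le s<0$. Then $g(1)=3q(1+q)<0$, so $\rho>1$ and $r>3$. At $k=1/6$ we have $\rho>1.8$, and $3.8^3/6>9$, so this value of $k$ is never reached. Also
\[
(1-k)^2\,g\!\left(\frac1{1-k}\right)=5k-3k^2+k^3-3|q|(1-k)<0,
\]
and $|q|n\le|p|\le3(r-2)r^{-3/2}<1$. Hence
\begin{equation}
k<1/6,\qquad r>3,\qquad \rho(1-k)^2>1,\qquad -1<p<-k .
\label{Aanti}
\end{equation}

In both cases $k$ stays bounded, so the family reaches $r=2+\rho$ at some $r_L>2$. By (\ref{circ2}), $x$, $J$ and $E$ are positive and diverge there. The functions $\delta$ and $s\epsilon=(p+k)/(1-k)$ are analytic at $r_L$, with $\epsilon>0$ and $-1<s\epsilon<1/2$.

{\it The third derivative.} We claim that, for all $r>r_L$ and $0\le w\le w_u$,
\begin{equation}
\tfrac1{12}R_{www}=x^2-sJE+s^2(1-8w)+10s^2(J^2-s^2)w^3+35s^4w^4>0 .
\label{third}
\end{equation}
For $s>0$ we have $\ell^2\ge4\rho(2+\rho)>3.29$. By (\ref{Apar}),
\[
x^2-sJE=\ell^2\left[(1-k)^2-(1+p)(p+k)\right]>0.29\,\ell^2>0.95,\qquad J^2-s^2>2.29 .
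\]
Since $8w-22.9w^3<1.83$ for $w\ge0$, the expression (\ref{third}) exceeds $0.95-0.83s^2>0$.

For $s<0$ we drop the positive terms $-sJE$ and $10s^2J^2w^3$ and use $s^2w^3(10-35w)<1/4$. The expression (\ref{third}) then exceeds $x^2-s^2(8/r-3/4)$. This is positive, because (\ref{Aanti}) gives
\[
rx^2>\frac{r^3}{r-3}\ge\frac{243}{4},\qquad s^2\left(8-\frac{3r}4\right)<\frac{207}{4}.
\]
At $r_L$ the corresponding statement is $\hat R_{www}/12=1-s\epsilon j+10s^2j^2w^3>0$, which holds since $s\epsilon j<3/4$.

{\it Proof of Lemma \ref{L1}(a).} At fixed $E$ and $J$, define
\[
\Omega(w)=-\frac{R_J}{R_E}=\frac{sw^3+\varpi}{1+s\varpi},\qquad \varpi=\frac{fw\beta}{P},
\]
with $\beta$ and $P$ given by (\ref{sol}). At $w_u$ we have $s\varpi=b$. By (\ref{circ2}), $\rho\le17/8$, so $|b|=\sqrt{k\rho}<0.6$. Also $|q|<n$. It follows that $R_E$ and $\Omega$ are positive at $w_u$. Using $D=2(1+2k)n+3q=2(1-k)/n-3q$, we find there
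\[
w\Omega_w=\frac{\varpi}{(1+b)^2}\left[2+4k+\frac{3q}{n}-\frac{2-2k-3b}{r-2}\right]
=\frac{\varpi D(1-\nu^2)}{n(1+b)^2}>0 .
\]
Differentiating $R=R_w=0$ along the family gives
\begin{equation}
\frac{dJ}{dw_u}=\frac{R_{ww}}{R_E\Omega_w},\qquad \frac{dE}{dw_u}=\Omega\frac{dJ}{dw_u}.
\label{first}
\end{equation}
Wherever $R_{ww}=0$, both derivatives vanish, and so the derivative of $R_{ww}$ along the family is $R_{www}>0$. Thus $\Xi$ has at most one zero. It has one, since $\Xi\to-1$ as $r\to\infty$, while at $r_L$
\[
\Xi=2+11k-4k^2+\rho(1-8k-2k^2)>0 .
\]
Monotonicity follows from (\ref{first}). The inequality $E_I<1$ is shown in the next paragraph.

{\it Proof of Lemma \ref{L1}(b) and (c).} Write $R=(w-w_u)^2W(w)$. Then
\[
W_w=\int_0^1t(1-t)\,R_{www}\bigl(w_u+t(w-w_u)\bigr)\,dt>0\qquad(0\le w\le w_u).
\]
At $r_I$ we have $W(w_u)=0$. The zero of $R$ is then exactly triple, and $E_I^2-1=R(0)<0$. For $r_u<r_I$ we have $W(w_u)>0$. If $E\le1$, $W$ has exactly one zero in $[0,w_u)$. This zero is simple, and it is positive when $E<1$.

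If $E>1$, $W$ has no zero in $[0,w_u]$. By (\ref{third}) at $w=0$, $c_3>0$, so the odd part of $R$ has positive coefficients. Hence $R(-w_u)<R(w_u)=0$, and $R$ has a largest negative zero $w_a>-w_u$. At this zero $P^2=f\gamma^2$, and (\ref{Udot}) gives
\[
\dot U/w=(1+2k)f\beta^2+3sw^2\beta P-w(1-k)P^2/f,
\]
with all quantities now evaluated at $w_a$. This quadratic form in $(\beta,P)$ has discriminant $w(4+13k-8k^2)$, which is negative since $w<0$ and $|k|<1/6$. So $\dot U\ne0$ and the zero is simple.

On $[w_a,w_u]$ we have $P^2\ge f\gamma^2>0$, so $P$ stays positive. After division by $x^2$, the same arguments apply at $r_L$, where $\hat R(0)=\epsilon^2>0$ and $\hat P(0)=\epsilon$. This completes the proof of Lemma \ref{L1}.

{\it Proof of Lemma \ref{L2}.} Along a bound loop, $k$ and $\beta$ are largest at $w_u$. It is therefore enough to check (\ref{timelike}) there, in the form $\nu<(1-k)/(1+2k)$. By (\ref{circ2}), $E<1$ is equivalent to
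\begin{equation}
\nu^2<\frac{1+k+b+2b^2}{2+k}.
\label{bound}
\end{equation}

Let $s<0$. Since $-0.6<b<0$, (\ref{bound}) gives $\nu^2<0.6$. If $k\ge1/10$, then $|b|>0.31$, $\rho=1-k+3|b|-2b^2>1.57$ and $r<4.5$. This would give $\nu^2=\rho/(r-2)>0.62$, a contradiction. So $k<1/10$ and $|b|<1/2$, and (\ref{bound}) now gives
\[
\nu^2<\frac{11}{21}<\frac9{16}<\left(\frac{1-k}{1+2k}\right)^2 .
\]
Thus (\ref{timelike}) holds and $\Delta>0$. Since $s\beta<0$, Eqs.~(\ref{G}) and (\ref{nve2}) show that $G$ and $K$ are positive.

Let $s>0$ and $K>0$. By (\ref{KG}), $6b\gamma^2<1-k$, so $b<1/6$ and $\nu^2<1-6b$. Since $q<n$, we have $k<b$, and therefore
\[
\nu^2<1-6k\le\left(\frac{1-k}{1+2k}\right)^2 .
\]
Moreover $\rho=1-k-3b-2b^2>1-6b>\nu^2$, so $r-2>1$. Then (\ref{KG}) gives $G/P>(1-k)(1-b)/2>0$.

Finally let $0<s\le4/5$ and $r=4$. Then $q\le0.1$, $k\le0.01$, $b<0.1$, $0.7<\rho<1-3b$ and $\nu^2=\rho/2$. The orbit is unstable, because
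\[
\Xi=\rho\left(3-\tfrac32k-6k^2\right)-2(1+k-2k^2)>0 .
\]
It satisfies (\ref{bound}), because $\nu^2<1/2$. It has $K>0$, because $3b\gamma^2<6b/(1+3b)<6/13$, so that $3b\gamma^2(2+k)<0.93<1-k$. This completes the proof of Lemma \ref{L2}.

\end{document}
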